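# A short proof of the formula for maximal (α,β)-leakage

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gilani, Kurri, Kosut and Sankar defined maximal (α,β)-leakage through a guessing game and found a computable formula for it. Their lower bound splits each input symbol into a block and needs the integer block sizes to approximate a target distribution. We replace this with one biased coin: the variable to be guessed is either the input itself or uniform noise. The resulting proof uses only the inequalities of Hölder and Jensen, needs no density argument, and covers channels with zero entries. It also extends to general alphabets without quantization.

## 1. The theorem

Let $W=P_{Y|X}$ be a channel between finite alphabets $\mathcal X$ and $\mathcal Y$. Let $1<\alpha<\infty$ and $1\le\beta<\infty$. For a prior $P_X$ and a finite-valued $U$ such that $U-X-Y$ is a Markov chain, put

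$$
R=\frac{\displaystyle\max_{P_{\hat U|Y}}\Big[\sum_y P_Y(y)\Big(\sum_u P_{U|Y}(u|y)\,P_{\hat U|Y}(u|y)^{\frac{\alpha-1}{\alpha}}\Big)^{\beta}\Big]^{1/\beta}}{\displaystyle\max_{P_{\hat U}}\sum_u P_U(u)\,P_{\hat U}(u)^{\frac{\alpha-1}{\alpha}}}.
$$

The *maximal (α,β)-leakage* of $W$ is

$$
\mathcal L_{\alpha,\beta}=\sup_{P_X}\ \sup_{U-X-Y}\ \frac{\alpha}{\alpha-1}\log R .
$$

**Theorem 1** ([1, Theorem 1]). *With $q$ ranging over the probability distributions on $\mathcal X$,*

$$
\mathcal L_{\alpha,\beta}=\max_{x'}\ \sup_q\ \frac{\alpha}{(\alpha-1)\beta}\log\sum_y W(y|x')^{1-\beta}\Big(\sum_x q(x)W(y|x)^\alpha\Big)^{\beta/\alpha}.
$$

We use the usual conventions $0^0=1$, $0^s=\infty$ for $s<0$, and $\infty\cdot0=0$. Both sides may be infinite.

## 2. Previous work and what is new

Theorem 1 was proved in [1] and is also Theorem 1 of the journal version [2]. The case $\beta=1$ is due to Liao, Kosut, Sankar and Calmon [4]. The limiting case $\alpha=\infty$, $\beta=1$ is due to Issa, Wagner and Kamath [3].

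The simplest earlier proof I know is that of [1]. Its upper bound is Jensen's inequality. Its lower bound uses the *shattering* construction of [3], in which each symbol $x$ is split into $m_x$ equally likely pieces. For a prior $p$, this produces the distribution

$$
q(x)=\frac{m_x^{1-\alpha}\,p(x)^\alpha}{\sum_z m_z^{1-\alpha}\,p(z)^\alpha}.
$$

One must then pass from these distributions to all $q$. The text of [1] asserts that every $q$ can be reached. For fixed $p$ only countably many can, so a complete argument has three further steps:

1. Solve for the block sizes and round them to integers.
2. Show that the resulting distributions are dense, including near those $q$ that have zeros.
3. Use continuity of the objective in $q$.

The proof for $\beta=1$ in [4] similarly rests on an assertion that suitable splitting produces every $q$.

**What is new** is a lower bound that needs none of these steps. We keep $X$ with a probability given by an explicit formula, and otherwise replace it by uniform noise. The kept symbols have exactly the desired relative weights, and the noise is handled by the single estimate $N\cdot N^{-\alpha}\to0$. There are no blocks, and the target $q$ stays fixed throughout.

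Two earlier ideas deserve credit. Kurri, Kosut and Sankar [5] keep one symbol intact and split all the others finely, so that their mass is useless to a guesser. In the present setting that yields only the point masses $q$. Our coin is the acceptance step of rejection sampling [7].

Identity (1) and the upper bound below are the computations of [1], proved again here. Hölder's inequality replaces the Lagrange multiplier calculation, and a second use of Jensen's inequality replaces the extreme-point argument.

Zarrabian and Sadeghi [6] propose viewing maximal leakages as capacities in which $X$ itself is guessed and only the prior varies. Proposition 2 shows that setting $U=X$ cannot give a shortcut to Theorem 1 when $\beta>1$.

## 3. Proof of Theorem 1

For distributions $p,q$ on $\mathcal X$, write

$$
F(p,q)=\sum_y\Big(\sum_x p(x)W(y|x)\Big)^{1-\beta}\Big(\sum_x q(x)W(y|x)^\alpha\Big)^{\beta/\alpha}.
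$$

Let $\delta_{x'}$ be the point mass at $x'$, and let $M=\max_{x'}\sup_q F(\delta_{x'},q)$. We must show that $\sup R^\beta=M$. Values of $U$ with probability zero are ignored throughout.

For distributions $P$ and $Q$, Hölder's inequality gives $\sum_u P(u)Q(u)^{(\alpha-1)/\alpha}\le\|P\|_\alpha$, with equality when $Q\propto P^\alpha$. Hence

$$
R^\beta=\sum_y P_Y(y)\,\frac{\|P_{U|Y=y}\|_\alpha^\beta}{\|P_U\|_\alpha^\beta}.
$$

By Bayes' rule,

$$
R^\beta=\sum_y P_Y(y)^{1-\beta}\Big(\sum_u r(u)\,P_{Y|U}(y|u)^\alpha\Big)^{\beta/\alpha},
\qquad r(u)=\frac{P_U(u)^\alpha}{\sum_v P_U(v)^\alpha}.
\tag{1}
$$

**Upper bound.** Let $p=P_X$ and $q(x)=\sum_u r(u)P_{X|U}(x|u)$. The functions $t^\alpha$ and $t^{1-\beta}$ are convex, so the Markov property and Jensen's inequality give

$$
P_{Y|U}(y|u)^\alpha\le\sum_x P_{X|U}(x|u)W(y|x)^\alpha,
\qquad
P_Y(y)^{1-\beta}\le\sum_{x'}p(x')W(y|x')^{1-\beta}.
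$$

Substituting these into (1), one after the other,

$$
R^\beta\le F(p,q)\le\sum_{x'}p(x')F(\delta_{x'},q)\le M.
\tag{2}
$$

**Lower bound.** Fix $q$ and $x'$. Take any prior $p$ with $\varepsilon:=\min_x p(x)>0$. Given $X=x$, let

$$
U=\begin{cases}
x & \text{with probability } \varepsilon\,q(x)^{1/\alpha}/p(x),\\
\text{a uniform choice among $N$ new symbols} & \text{otherwise.}
\end{cases}
$$

Then $P_U(x)=\varepsilon q(x)^{1/\alpha}$ for $x\in\mathcal X$, and each new symbol has probability at most $1/N$. Therefore

$$
r(x)\ge\frac{\varepsilon^\alpha}{\varepsilon^\alpha+N^{1-\alpha}}\,q(x).
$$

Since $U=x$ forces $X=x$, we have $P_{Y|U}(y|x)=W(y|x)$. Dropping the new symbols from the inner sum in (1) gives

$$
R^\beta\ge\Big(\frac{\varepsilon^\alpha}{\varepsilon^\alpha+N^{1-\alpha}}\Big)^{\beta/\alpha}F(p,q).
\tag{3}
$$

Letting $N\to\infty$ yields $\sup R^\beta\ge F(p,q)$. Each term of $F(p,q)$ is a continuous $[0,\infty]$-valued function of $p$, so letting $p\to\delta_{x'}$ yields $\sup R^\beta\ge F(\delta_{x'},q)$. Thus $\sup R^\beta\ge M$. ∎

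## 4. Complements

The proof of Theorem 1 is complete and uses nothing in this section.

### 4.1 Fixed priors

The lower bound uses only priors of full support. Theorem 1 therefore also holds if the definition of $\mathcal L_{\alpha,\beta}$ is restricted to such priors.

For any fixed prior $p$, restrict $\mathcal X$ to the support of $p$. Then (3) and the first inequality of (2) give

$$
\sup_{U-X-Y}R^\beta=\sup_{q\ll p}F(p,q).
$$

At $\beta=1$ this is the theorem of [4] that maximal $\alpha$-leakage equals Sibson capacity for $1<\alpha<\infty$.

### 4.2 Infinite orders

In [1], the cases $\alpha=\infty$ and $\beta=\infty$ are defined by continuous extension. We compute these limits from Theorem 1. Put

$$
\Lambda_\beta=\max_{x'}\frac1\beta\log\sum_y W(y|x')^{1-\beta}\max_x W(y|x)^\beta,
\qquad
D=\max_{x,x',y:\;W(y|x)>0}\log\frac{W(y|x)}{W(y|x')}.
$$

Take $q$ uniform for a lower bound, and bound the $q$-average by the maximum for an upper bound. This gives

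$$
\Lambda_\beta-\frac1\alpha\log|\mathcal X|\ \le\ \frac{\alpha-1}{\alpha}\mathcal L_{\alpha,\beta}\ \le\ \Lambda_\beta\ \le\ D.
$$

Hence $\mathcal L_{\infty,\beta}=\Lambda_\beta$.

Next choose $x,x',y$ attaining $D$. Taking $q=\delta_x$ and keeping only the term $y$ gives

$$
\frac{\alpha-1}{\alpha}\mathcal L_{\alpha,\beta}\ge\frac1\beta\log\big(W(y|x')^{1-\beta}W(y|x)^\beta\big).
$$

The right side does not depend on $\alpha$ and tends to $D$ as $\beta\to\infty$. Hence $\mathcal L_{\alpha,\infty}=\frac{\alpha}{\alpha-1}D$, and $\mathcal L_{\infty,\infty}=D$ is the local differential privacy level of $W$.

### 4.3 Unbounded alphabets for U are necessary

The passage $N\to\infty$ cannot be avoided by a better choice of $U$.

**Proposition 2.** *Let $\beta>1$. Suppose that $W$ has positive entries and at least two distinct rows. Then, for every $m$, the supremum of $R^\beta$ over all priors and all $U$ with at most $m$ values is strictly less than $M$.*

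*Proof.* By (1),

$$
R^\beta=\sum_y P_Y(y)^{1-\beta}\,\frac{\|P_{UY}(\cdot,y)\|_\alpha^\beta}{\|P_U\|_\alpha^\beta}.
$$

Since $W$ is positive, this is a continuous function of $P_{UX}$ on the compact set of distributions on $\{1,\dots,m\}\times\mathcal X$. It therefore suffices to prove $R^\beta<M$ at each point.

Suppose two rows indexed by the support of $P_X$ differ. Since $t^{1-\beta}$ is strictly convex and $W$ is positive, the second inequality in (2) is strict.

Otherwise $Y$ is independent of $U$, so $R=1$. Choose any $x,x'$ with distinct rows. Strict convexity of $t^\beta$ gives

$$
M\ge F(\delta_{x'},\delta_x)=\sum_y W(y|x')\Big(\frac{W(y|x)}{W(y|x')}\Big)^\beta>1.\qquad∎
$$

### 4.4 General alphabets

For continuous alphabets, the lower bound in [2] quantizes both $X$ and $Y$. When all priors are allowed, the proof in Section 3 extends directly.

Let $\mathcal X$ be a measurable space with measurable singletons. Let $W(y|x)$ be a jointly measurable, finite-valued conditional density with respect to a $\sigma$-finite measure $\lambda$ on $\mathcal Y$. Define $R$ and $F$ as before, with integrals in place of the sums over $x$ and $y$. The variable $U$ remains finite-valued.

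**Theorem 3.** *With $P_X$ and $q$ ranging over all probability measures on $\mathcal X$,*

$$
\sup_{P_X}\ \sup_{U-X-Y}R^\beta=\sup_{x'}\ \sup_q\int W(y|x')^{1-\beta}\Big(\int W(y|x)^\alpha\,q(dx)\Big)^{\beta/\alpha}\lambda(dy).
$$

*Proof.* Identity (1) holds with densities. Jensen's inequality and Tonelli's theorem then give (2), which proves the upper bound.

For the lower bound, first let $q$ have finite support. Apply the construction of Section 3 on the finite set $\operatorname{supp}q\cup\{x'\}$. Inequality (3) is unchanged. Let $N\to\infty$, and then let $p\to\delta_{x'}$ using Fatou's lemma. This gives $\sup R^\beta\ge F(\delta_{x'},q)$.

For general $q$, let $q_n$ be the empirical distribution of the first $n$ terms of an i.i.d. sequence with law $q$. For each $y$, the strong law of large numbers for nonnegative variables gives

$$
\int W(y|x)^\alpha\,q_n(dx)\longrightarrow\int W(y|x)^\alpha\,q(dx)\in[0,\infty]\quad\text{almost surely.}
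$$

The map $t\mapsto c\,t^{\beta/\alpha}$ is lower semicontinuous on $[0,\infty]$ for every $c\in[0,\infty]$. Tonelli's theorem and Fatou's lemma therefore give

$$
F(\delta_{x'},q)\le\liminf_{n\to\infty}\mathbb E\,F(\delta_{x'},q_n)\le\sup R^\beta,
$$

where the last step holds because each $q_n$ has finite support. ∎
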